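# A compact atomic squeezed light source with optimal scaling in pump intensity

Claude

*Autonomous unpublished manuscript*

**We show theoretically that one laser beam, warm alkali vapor and a magnetic field orthogonal to the beam can produce vacuum squeezing with variance of order $(\gamma/R_0)^{1/2}$. Here $\gamma$ is the ground-state relaxation rate and $R_0$ is proportional to the laser intensity. The calculation includes atomic quantum noise, the hyperfine and Zeeman structure of the D1 line, and Doppler broadening. It raises the exponent predicted for polarization self-rotation from 1/3 to 1/2. We also prove that, in this model and in weak magnetic fields, no detuning, polarization or optical depth gives a larger exponent.**

Squeezed light near an atomic resonance is useful for quantum memories and magnetometers, and polarization self-rotation (PSR) is one of the simplest ways to make it [1–3]. Bao *et al.* [4] found that a transverse magnetic field improves PSR in $^{87}$Rb, and detected 3.5 dB of vacuum squeezing. PSR has since been extended to arrays of beams [5]. Stronger squeezing has been obtained with additional lasers: a separately pumped cesium spin oscillator has generated 11.5 dB [6].

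How far a single beam can go is less clear. Let $V$ be the quadrature variance in shot-noise units, and let $R_0$ be $\lambda^2/2\pi$ times the incident photon flux per unit area. For a $J=1/2\to1/2$ atom, Matsko *et al.* [1] estimated, in this notation, $V=(162\gamma/R_0)^{1/3}$ at an optical depth of order $(R_0/\gamma)^{2/3}$. That estimate omits atomic excess noise, which can destroy the squeezing [7–9]. Lukin *et al.* [10] obtained a square-root law for two-mode squeezing in an ideal double-Λ medium with two counterpropagating pumps. Other proposals use Faraday rotation [11] or coherent population trapping [12]. We know of no earlier intensity limit that holds for all operating points of a multilevel vapor.

In this letter we put $\varepsilon=\sqrt{\gamma/R_0}$ and show that the best attainable variance obeys

$$\frac{\varepsilon}{\varepsilon+C_{\rm low}}\;\le\;V_{\min}\;\le\;C_{\rm up}\,\varepsilon .\tag{1}$$

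The upper bound holds for small $\varepsilon$ and is reached by a single-beam source of squeezed vacuum at an optical depth of order $1/\varepsilon$. Its constant depends only on the atom, the Doppler width and an arbitrary fixed upper limit on $R_0$.

The lower bound holds for any detuning, polarization, saturation, velocity distribution, optical depth and sequence of cells and wave plates. It assumes that $\gamma$, the Zeeman shifts and the detection frequency $|\omega|$ are at most a fixed multiple of the natural linewidth $\Gamma$. Its constant depends only on that multiple and on the nuclear spin.

We work in linearized one-dimensional Heisenberg–Langevin theory, as in [9], with coherent input light and $\hbar=1$. The atoms have a D1 line and nuclear spin $I\ne1/2$; for $^{87}$Rb all 16 sublevels are kept. They enter the beam unpolarized, as a Poisson stream, and leave at rate $\gamma$. Collisions, diffraction, radiation trapping and the nuclear Zeeman term are neglected.

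Let $\Pi_g$ and $\Pi_e$ project on the ground and excited manifolds, each of dimension $n=2(2I+1)$. The decay operators $L_j=\sqrt{\Gamma/3}\,\sigma_j$, with $j=x,y,z$, map the excited manifold to the ground manifold and act on the electron as Pauli matrices. Thus $\sum_jL_j^\dagger L_j=\Gamma\Pi_e$.

The beam has area $A$ and photon-flux amplitudes $a_x,a_y$. We set $\beta=3\lambda^2/8\pi A$, $\alpha=\sqrt\beta\langle a\rangle$ and $\Phi=|\alpha|^2$, so that $\Phi=3R_0/4$ at the input. Position is measured by $\zeta$, which is $\beta$ times the number of atoms upstream. The Doppler-free resonant optical depth is then $d=4\zeta_{\rm out}/3$. The single-atom dynamics is

$$H=H_0+i(M-M^\dagger),\qquad \mathcal LO=i[H,O]+\sum_jL_j^\dagger OL_j-\tfrac\Gamma2\{\Pi_e,O\},\tag{2}$$

where $M=\sum_j\bar\alpha_jL_j$, and $H_0$ contains the hyperfine, Zeeman and Doppler-shifted detuning terms.

Brackets denote averages in the local steady state $\rho$, and $\langle\cdot\rangle_0$ those in the entering state $\Pi_g/n$. A velocity average is understood in all propagation equations. The mean field obeys $\partial_\zeta\alpha_j=\langle L_j\rangle$. Stationarity of $\langle\Pi_e\rangle$ gives $\partial_\zeta\Phi=\langle M+M^\dagger\rangle=-(\Gamma+\gamma)\langle\Pi_e\rangle$. Hence $\Phi$ never increases, and by the Cauchy–Schwarz inequality the scattering rate $R_s=\Gamma\langle\Pi_e\rangle$ is at most $4\Phi$.

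The sum of an operator $O$ over the atoms in a slice is driven by a Langevin force. Its diffusion coefficient per atom is

$$\mathcal D(O)=\sum_j\langle[O,L_j]^\dagger[O,L_j]\rangle+\gamma\langle O^\dagger O\rangle+\gamma\langle O^\dagger O\rangle_0 .\tag{3}$$

The three terms come from spontaneous emission, departures and arrivals.

We propagate the measured quadrature backwards through the vapor. Write its Fourier component as $Q=\sum_j(u_j\delta a_j+\bar v_j\delta a_j^\dagger)$, with $u=v$ and $|u|=1$ at the detector. Define $L_u=\sum_ju_jL_j$ and $w^2=(|u|^2+|v|^2)/2$, and let $G$ solve

$$(\gamma-i\omega-\mathcal L)G=X,\qquad X=L_u+L_v^\dagger .\tag{4}$$

By the Langevin equation for $G$, the fluctuation of the radiating dipole $X$ is the response $\langle i[\delta H,G]\rangle$ plus the force on $G$. The response drops out of $\partial_\zeta Q$ if we choose

$$\partial_\zeta u_j=-\langle[L_j^\dagger,G]\rangle,\qquad \partial_\zeta\bar v_j=-\langle[G,L_j]\rangle .\tag{5}$$

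Only the input vacuum noise and the independent atomic forces remain, so

$$V=w_{\rm in}^2+\int D\,d\zeta,\qquad D=\tfrac12\left[\mathcal D(G)+\mathcal D(G^\dagger)\right].\tag{6}$$

There is a second exact expression for $V$. Stationarity of $\langle G^\dagger G\rangle$ and $\langle GG^\dagger\rangle$, combined with Eq. (4), gives $D=\mathrm{Re}\langle X^\dagger G+GX^\dagger\rangle$. Define $S=2\,\mathrm{Re}\langle L_u^\dagger G+GL_v\rangle$. Then $D-S=-\mathrm{Re}\langle[L_u^\dagger,G]+[G,L_v]\rangle$, whose velocity average is $\partial_\zeta w^2$. Therefore

$$V=1+\int S\,d\zeta .\tag{7}$$

Applying the Cauchy–Schwarz inequality with the first and second terms of Eq. (3), respectively, gives for each velocity class

$$|D-S|\le2w\sqrt D,\qquad |S|\le4w\sqrt{DR_s/\gamma}.\tag{8}$$

The proposed source is shown in Fig. 1. A far-detuned elliptical beam orients the spins and also probes their precession. The squeezing mechanism is the ponderomotive one of Ref. [6], but no pumping laser is needed. One cell squeezes a mode that overlaps the bright beam. The wave plate and second cell make the squeezing available in the orthogonal vacuum mode.

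```
laser --> elliptical --> [ cell 1 ] --> QWP --> [ cell 2 ] --> polarization --> homodyne
          polarizer       B along x              B along x     splitter         detector
```

**Fig. 1.** Proposed source. The beam travels along $z$ with degree of circular polarization $s=1/\sqrt2$. QWP: quarter-wave plate at 45° to the axes of the polarization ellipse. The splitter selects the mode orthogonal to the mean field.

We choose a large blue detuning $\Delta$ and define the scattering rate and light shift at the input,

$$R=\frac{\Gamma^2\Phi}{3\Delta^2}=r\gamma,\qquad U=\frac{\Gamma\Phi}{3\Delta}=\frac{\sqrt r\,\gamma}{2\varepsilon},\tag{9}$$

with $r$ fixed. Then $\Gamma/\Delta=2\sqrt r\,\varepsilon$. Each cell has a $\zeta$-length of order $1/\varepsilon$. Adiabatic elimination of the excited manifold [13] gives the ground-state Hamiltonian and jump operators

$$\tilde H=H_{\rm hf}-\tfrac12\mathbf b\cdot\boldsymbol\sigma,\qquad \mathbf b=(\Omega_B,0,2sU),\qquad \tilde L_j=\frac{\Gamma}{3i\Delta}\sigma_j(\alpha\cdot\boldsymbol\sigma).\tag{10}$$

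Here $\Omega_B$ is the electron Larmor frequency in the applied field. We set it so that $\mathbf n=\mathbf b/|\mathbf b|$ makes a fixed angle $\vartheta\in(0,\pi/2)$ with $z$ in the first cell.

The corrections to Eq. (10) are controlled by $\varepsilon$. The hyperfine splittings, the Doppler width and $\Gamma$ are all $O(\varepsilon\Delta)$, and the excited population is $O(\varepsilon^2)$. Absorption and tensor birefringence change the mean field by a relative amount $O(\varepsilon)$ over a cell. Each of these effects changes the atomic generator by $O(\varepsilon U)=O(\gamma)$. The second-order shift $|\mathbf b|^2/\omega_{\rm hf}$, with $\omega_{\rm hf}$ the ground hyperfine splitting, is also $O(\gamma)$.

Atoms beyond $\varepsilon^{-1/4}$ Doppler widths can be dropped. Their Maxwellian weight is smaller than any power of $\varepsilon$, while Eq. (8) bounds their noise by $O(w^2/\varepsilon^2)$ and hence their response by $O(w/\varepsilon)$.

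Within the levels $F=I\pm1/2$, $\boldsymbol\sigma$ reduces to $\bar{\boldsymbol\sigma}=\pm2\mathbf F/(2I+1)$. Both levels therefore precess at $\delta=|\mathbf b|/(2I+1)$. The angular momentum commutators give

$$\bar\sigma_z=\bar\sigma_{\mathbf n}\cos\vartheta+\tau+\tau^\dagger,\qquad W\equiv\langle[\tau,\tau^\dagger]\rangle=\frac{P\sin^2\vartheta}{2I+1},\tag{11}$$

where $\tau$ lowers the energy by $\delta$ and $P=\langle\bar\sigma_{\mathbf n}\rangle$. Without the transverse field, $\tau$ vanishes and this mechanism is absent.

Since $\gamma/\delta=O(\varepsilon)$, the steady state is diagonal in the sublevels along $\mathbf n$, up to $O(\varepsilon)$. The dissipator built from $\tilde L_j$ maps $\Pi_g$ to $(2R/3)s\sigma_z$. Expanding the steady state in $r$ gives

$$P=\frac{2r}{3}\,s\cos\vartheta\;\frac{\mathrm{Tr}\,\bar\sigma_{\mathbf n}^2}{n}+O(r^2)+O(\varepsilon).\tag{12}$$

We fix $r$ small enough that $W$ is bounded below by a positive constant for every orientation of the ellipse.

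Let $q_\pm$ and $p_\pm$ be the amplitude and phase quadratures of the circular components. We measure them in frames that follow the mean phase shifts, whose rates are $-(\Gamma/3\Delta)(1\mp\langle\sigma_z\rangle)$. Write $Q=\xi\cdot q+\chi\cdot p$, so that $w^2=|\xi|^2+|\chi|^2$. With $c_\pm=\sqrt{(1\pm s)/2}$, define

$$e=(c_+,c_-),\qquad f=(c_-,-c_+),\qquad m=(c_+,-c_-)=s\,e+\sqrt{1-s^2}\,f .$$

The vector $e$ is the bright mode and $f$ is the vacuum mode. With $k=U/\sqrt\Phi=\sqrt{R/3}$, and quadratures normalized like $\alpha$, the couplings are

$$\delta H=k\,(e-\sigma_zm)\cdot q,\qquad X=2k\,(\sigma_zm-e)\cdot\chi .\tag{13}$$

All omitted couplings between either quadrature and the spins are $O(\varepsilon k)=O(\gamma/\sqrt\Phi)$. The remaining spin-independent propagation coefficients are $O(\varepsilon^2)$.

We detect at $\omega=\delta-\eta$, with $\eta$ of order $\gamma\varepsilon^{-1/2}$, and consider $\xi=O(1)$ and $\chi=O(\varepsilon^{1/2})$. In Eq. (4), the $\tau$ component of $X$ has denominator $i\eta$. The other components of Eq. (13) have denominators at least of order $\delta$. Both $\gamma/\eta$ and $\eta/\delta$ are $O(\varepsilon^{1/2})$, so the resolvent expansion converges and gives, on the ground manifold,

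$$G=\frac{2k\,(m\cdot\chi)}{i\eta}\,\tau+O\!\left(\sqrt{\varepsilon/\Phi}\right).\tag{14}$$

The leading term is $O(\Phi^{-1/2})$. Equation (5) becomes

$$\partial_\zeta\xi=-\frac{2k^2W}{\eta}(m\cdot\chi)\,m+O(\varepsilon^{3/2}),\qquad \partial_\zeta\chi=O(\varepsilon^2).\tag{15}$$

In the variables $\xi$, $\varepsilon^{-1/2}\chi$ and $\varepsilon\zeta$, this is a linear system on a bounded interval, with bounded coefficients and errors $O(\varepsilon^{1/2})$. Gronwall's inequality then gives, for one cell,

$$\xi_{\rm in}=\xi_{\rm out}+g\,(m\cdot\chi_{\rm out})\,m+O(\varepsilon^{1/2}),\qquad \chi_{\rm in}=\chi_{\rm out}+O(\varepsilon),\tag{16}$$

where the shear $g=(2k^2/\eta)\int W\,d\zeta$ is of order $\varepsilon^{-1/2}$.

For the added noise, the optical-coherence block of Eq. (4) gives $G_{eg}\simeq(L_v^\dagger+M^\dagger G_{gg}-G_{ee}M^\dagger)/i\Delta$. A dressed ground state $\psi$ has excited component $M^\dagger\psi/i\Delta$. On such states the $G_{ee}$ terms cancel, and

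$$[G,L_j]\simeq[G_{gg},\tilde L_j]-\frac{\Gamma}{3i\Delta}\sigma_j(\bar v\cdot\boldsymbol\sigma).\tag{17}$$

Both terms are $O(\varepsilon)$. The arrival and departure terms of Eq. (3) are $O(\varepsilon^2)$. Hence $D=O(\varepsilon^2)$ and $\int D\,d\zeta=O(\varepsilon)$.

We now combine the two cells. For $s=1/\sqrt2$ we have $e=(\cos\frac\pi8,\sin\frac\pi8)$, and the plate acts as a real rotation by $\pi/4$. It changes $s$ to $-s$ and carries $e$ and $f$ to the new bright and vacuum modes. In the second cell $\delta$ is unchanged, and $P$ remains positive because $\cos\vartheta$ also changes sign. We choose the length of that cell so that both shears equal $g$.

The two sheared modes are $m_1=(e+f)/\sqrt2$ and $m_2=(-e+f)/\sqrt2$. They are orthonormal, so

$$\xi_{\rm in}=\xi_{\rm out}+g\,\chi_{\rm out}+O(\varepsilon^{1/2}).\tag{18}$$

Choose the local oscillator so that $\xi_{\rm out}=f$ and $\chi_{\rm out}=-f/g$, up to a normalization $1+O(\varepsilon)$. The exact vacuum mode differs from $f$ by $O(\varepsilon)$, which the errors above absorb. Then $w_{\rm in}^2=O(\varepsilon)$, and Eq. (6) gives $V=O(\varepsilon)$. This establishes the upper bound in Eq. (1).

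The dependence on field, detuning and power has a closed form in the simplest variant: $I=0$, circular polarization and one cell. In this case the bright beam itself is squeezed. The jumps in Eq. (10) relax $\sigma_x$ and $\sigma_y$ at rate $R$ and drive $\sigma_z$ towards 1 at rate $2R/3$. Projection along and across $\mathbf n$ gives, for any $r$, the polarization and transverse damping rate

$$P=\frac{(2R/3)\cos\vartheta}{\gamma+R(1-\frac13\cos^2\vartheta)},\qquad \gamma_2=\gamma+\frac R6(5+\cos^2\vartheta).\tag{19}$$

The shear is $g=\Lambda/\eta$, with $\Lambda=\frac12RdP\sin^2\vartheta$.

We refer the quadratures to the exact mean phase. The atoms then respond only to $q$, and $\chi$ is constant to relative order $\varepsilon$. Four corrections enter the shear at relative order $\varepsilon^{1/2}$. Three are real: frequency shifts, the $\tau^\dagger$ term, and the absorptive part of $X$, which is proportional to $1-\sigma_z$. The local oscillator phase compensates them. The fourth is the damping, $\eta\to\eta-i\gamma_2$, which leaves $|\xi_{\rm in}|\simeq\gamma_2/\eta$.

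The cross term from Eq. (17) is proportional to $\langle\sigma_y\rangle=O(\varepsilon)$, since $G_{gg}+G_{gg}^\dagger\propto\sigma_y$. To leading order, therefore,

$$D=\frac{4k^2\gamma_2\sin^2\vartheta}{\Lambda^2}+\frac{R}{\Phi}(1-P\cos\vartheta)\,\xi^2,$$

where $\xi$ rises linearly from 0 to 1. Equation (6) gives

$$V=\frac{\gamma_2^2}{\eta^2}+\frac{\eta^2}{\Lambda^2}+\frac{2\gamma_2}{P\Lambda}+\frac{(1-P\cos\vartheta)Rd}{3R_0}+o(\varepsilon).\tag{20}$$

Minimizing over $\eta$ and $d$ yields

$$V=\frac{4}{P\sin\vartheta}\sqrt{\frac{\gamma_2(1+P)(1-P\cos\vartheta)}{3R_0}}+o(\varepsilon).\tag{21}$$

For $r=3$ and $\cos^2\vartheta=2/3$ we have $P=\sqrt6/5$ and $\gamma_2=23\gamma/6$. This gives $V\simeq15.1\,\varepsilon$ at $d\simeq12.6/\varepsilon$.

As an illustration, 6 mW at 795 nm over 1 mm², with $\gamma=2.4\times10^3\ {\rm s^{-1}}$, corresponds to $\varepsilon=10^{-3}$. The leading term then gives 18 dB. The vacuum-squeezing estimate of Ref. [1] for the same atom gives 12.6 dB of variance reduction, before atomic noise is included. Both numbers refer to an atom without hyperfine structure, and such a small $\gamma$ would require a coated cell.

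We finally prove the lower bound in Eq. (1), without eliminating the excited state. The key step is that every velocity class satisfies

$$D\ge c\,w^2\,\frac{\min(R_s,\gamma)}{\Phi}.\tag{22}$$

Physically, atoms that arrive unpolarized and scatter the pump must add noise to every quadrature. Below, $c$ and $C$ are positive constants that depend only on $I$ and on the fixed multiple of $\Gamma$ in the hypothesis. The atomic dimension is fixed, so all matrix norms are equivalent.

Let $F\to F'$ be the hyperfine line closest to resonance, with absolute detuning $\Delta_*$. Every such line is allowed when $I\ne1/2$. Put

$$\Omega=\sqrt{\Phi\Gamma},\qquad \Delta_e=\Delta_*+\Gamma+\Omega,\qquad R_*=\Phi\Gamma^2/\Delta_e^2\le\Gamma .$$

Evolution between spontaneous emissions is given by the contraction $T_t=e^{-Kt}$, where $K=iH+\Gamma\Pi_e/2$.

First, we bound the excitation. In operator norm, for all $t\ge0$,

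$$\|\Pi_eT_t\Pi_g\|,\ \|\Pi_eT_t^\dagger\Pi_g\|\le y\equiv C_0\Omega/\Delta_e .\tag{23}$$

For large $C_0$ this is trivial unless $\Omega/(\Delta_*+\Gamma)$ is small. In that case consider

$$\tfrac\Gamma2Y+i(H_eY-YH_g)=-M^\dagger-YMY,$$

where $H_{g,e}$ are the blocks of $H_0$. The linear map on the left is normal, and its inverse has norm at most $C/(\Delta_*+\Gamma)$. The contraction principle therefore gives a solution with $\|Y\|\le C\Omega/\Delta_e$. The equation says that the vectors $(\psi,Y\psi)$ form an invariant subspace of $T_t$. Writing $(\psi,0)=(\psi,Y\psi)-(0,Y\psi)$ and using $\|T_t\|\le1$ proves the first bound. Replacing $H$ by $-H$ proves the second.

An atom in any ground state thus scatters before leaving with probability at most $p=\Gamma y^2/\gamma=C_0^2R_*/\gamma$. Each emission returns it to the ground manifold, so $R_s/\gamma\le p/(1-p)$ when $p<1$. Treating $p\le1/2$ and $p>1/2$ separately gives

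$$\min(R_s,\gamma)\le C\min(R_*,\gamma).\tag{24}$$

Second, we isolate the atoms that have just arrived. Let $\kappa=\gamma+C_1R_*\le C\Gamma$, and define

$$\mu=\kappa\int_0^\infty e^{-\kappa t}\,T_t\Pi_gT_t^\dagger\,dt,\qquad\text{so that}\qquad K\mu+\mu K^\dagger+\kappa\mu=\kappa\Pi_g .\tag{25}$$

Clearly $0\le\mu\le1$. Comparison with the emission-free part of $\rho$ gives $\mu\le(n\kappa/\gamma)\rho$. The trace of Eq. (25) gives $\Gamma\,\mathrm{Tr}(\Pi_e\mu)\le n\kappa$.

For large $C_1$ we also have $\Pi_g\mu\Pi_g\ge c\Pi_g$. To see this, take a unit ground vector $\psi$. If $y\le1/2$, Eq. (23) gives

$$\langle\psi|\mu|\psi\rangle\ge1-y^2-\Gamma y^2/\kappa\ge1/2 .$$

If $y>1/2$, then $R_*\ge\Gamma/4C_0^2$, so we can make $\kappa\ge4n\Gamma$. Since $\|T_t-e^{-iHt}\|\le\Gamma t/2$,

$$\langle\psi|\mu|\psi\rangle\ge\kappa\int_0^\infty e^{-\kappa t}|\langle\psi|e^{-iHt}|\psi\rangle|^2dt-\frac\Gamma\kappa\ge\frac1{2n}-\frac1{4n}.$$

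The last step expands $\psi$ in the $2n$ eigenvectors of $H$ and drops the cross terms, whose real parts are nonnegative.

Third, these atoms couple to every polarization. By rotational invariance, $\|\Pi_{F'}L_v^\dagger\Pi_F\|\ge c\sqrt\Gamma|v|$. By Eq. (25), the block of $\mu$ between the two ground hyperfine levels has norm at most $C\Delta_e/\omega_{\rm hf}$. Take $\Pi=\Pi_F$ if $\omega_{\rm hf}\ge C_2\Delta_e$, with $C_2$ large. Otherwise, or if $I=0$, take $\Pi=\Pi_g$. In either case

$$\|\Pi_{F'}L_v^\dagger\mu\Pi\|\ge c\sqrt\Gamma\,|v|,\tag{26}$$

and all detunings between $\Pi$ and $\Pi_{F'}$ are at most $C\Delta_e$.

Fourth, we use Eq. (4). With $Z_j=[G,L_j]$, one has $\mathcal LG=[K,G]+\sum_jL_j^\dagger Z_j$. Multiplying Eq. (4) on the right by $\mu$ and using Eq. (25) gives

$$X\mu=(\gamma-\kappa-i\omega)G\mu-KG\mu-G\mu K^\dagger+\kappa G\Pi_g-\sum_jL_j^\dagger Z_j\mu .$$

Take the block between $\Pi_{F'}$ and $\Pi$. The level energies enter only through their differences, so Eq. (26) implies

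$$\sqrt\Gamma|v|\le C\Big(\Delta_e\|\Pi_eG\mu\|+\Omega\|\Pi_gG\|+\kappa\|G\Pi_g\|+\sqrt\Gamma\sum_j\|Z_j\mu\|\Big).\tag{27}$$

Set $h=\sqrt{D/\gamma}$. The arrival term of Eq. (3) gives $\|G\Pi_g\|,\|\Pi_gG\|\le Ch$. The emission term, with $\mu\le(n\kappa/\gamma)\rho$, gives $\|Z_j\mu^{1/2}\|\le C\sqrt\kappa\,h$. From $L_jG=GL_j-Z_j$ we then obtain

$$\sqrt\Gamma\,\|\Pi_eG\mu^{1/2}\|\le C\|G\Pi_g\|\sqrt{\Gamma\,\mathrm{Tr}(\Pi_e\mu)}+C\sqrt\kappa\,h\le C\sqrt\kappa\,h .$$

Substituting these estimates in Eq. (27) gives

$$|v|^2\le Ch^2\left(\frac{\kappa\Delta_e^2}{\Gamma^2}+\Phi\right)\le\frac{CD\Phi}{\min(R_*,\gamma)} .$$

The same argument for $G^\dagger$ bounds $|u|^2$. Together with Eq. (24), this proves Eq. (22).

Equations (8) and (22) now give, for every velocity class and position,

$$-S\le4w\sqrt{D\min(R_s,\gamma)/\gamma}\le CD\sqrt{\Phi/\gamma}\le C_{\rm low}D/\varepsilon .$$

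Wave plates preserve $w$ and $\Phi$, so Eqs. (6) and (7) hold through any sequence of cells and plates. They imply $1-V\le C_{\rm low}V/\varepsilon$, which is the lower bound in Eq. (1).

In conclusion, the best variance of a single-beam D1 squeezer in weak magnetic fields scales as $\sqrt{\gamma/R_0}$. In the asymptotic regime, a tenfold increase in intensity or spin lifetime is worth 5 dB, and additional optical depth cannot improve this rate. An elliptical beam, a transverse magnetic field and one wave plate between two cells attain it with squeezed vacuum.

These are results within the stated model, and no measured record is claimed. The exponent is optimal, but the constants in Eq. (1) have not been matched or evaluated for $^{87}$Rb, where the asymptotic regime requires detunings well beyond 6.8 GHz. The squeezing lies in a narrow band near the dressed Larmor frequency, with a frequency-dependent angle, and it requires uniform illumination or motional averaging.
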